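# Cuspidal supports, endoscopy and quaternionic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moussaoui proved that the local Langlands correspondence for split classical groups commutes with cuspidal supports and matches Bernstein blocks. We extend this in two directions. For an arbitrary reductive $p$-adic group, we show that it holds for every correspondence that satisfies the usual endoscopic desiderata and respects infinitesimal parameters. The proof gives a geometric formula for the Jacquet modules of all standard modules. For the quaternionic inner forms of $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n}$ we assume no correspondence. Starting from Arthur's results on the quasi-split forms, we construct their $L$-packets, count the supercuspidal members, and obtain a parametrization that commutes with cuspidal supports.

## 1. Introduction

Let $F$ be a $p$-adic field and $G$ the group of $F$-points of a connected reductive group. Every $\pi\in\mathrm{Irr}(G)$ has a cuspidal support $\mathrm{Sc}(\pi)$. Its inertial class $\mathfrak s$ determines the Bernstein block $\mathrm{Irr}(G)_{\mathfrak s}$ containing $\pi$, a torus $T_{\mathfrak s}$ and a finite group $W_{\mathfrak s}$.

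The Langlands correspondence should identify $\mathrm{Irr}(G)$ with the set $\Phi_e(G)$ of enhanced parameters $(\phi,\rho)$. Using the generalized Springer correspondence, Moussaoui [Mou] defined cuspidal enhanced parameters and, for split classical groups, a cuspidal support map on $\Phi_e(G)$. Aubert, Moussaoui and Solleveld [AMS1] extended these notions to all groups.

**Conjecture (CS)** ([Mou], [AMS1]). *The Langlands correspondence matches supercuspidal representations with cuspidal enhanced parameters, and it commutes with the cuspidal support maps.*

It follows from (CS) that the blocks, the tori $T_{\mathfrak s}$ and the groups $W_{\mathfrak s}$ agree with their Galois analogues. Another consequence is an older conjecture, which ignores enhancements and involves only the infinitesimal parameter $\lambda_\phi$.

**Conjecture (VH)** (Vogan [Vo], Haines [Ha]). *An irreducible representation and its cuspidal support have conjugate infinitesimal parameters.*

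The main theorem of [Mou] is (CS) for split classical groups. Correspondences satisfying (CS) are now also known for:

- pure inner forms of classical, unitary and general spin groups [AMS3];
- inner forms of $\mathrm{GL}_n$ and $\mathrm{SL}_n$ [AMS1], [AMS2];
- certain classes of representations, such as the unipotent ones [So2].

These results all use an explicit description of the correspondence. Our first theorem needs none. Write $I(\phi,\rho)$ for the standard module, $r_P$ for the normalized Jacquet functor, and $\Theta[\phi;s]=\sum_\rho \mathrm{tr}\rho(s)\,I(\phi,\rho)$.

**Theorem A** (Theorem 4.1). *Let $G$ be any connected reductive $p$-adic group. Suppose that $G$, its Levi subgroups and its iterated endoscopic groups have Langlands correspondences with the standard properties (H1)–(H4) of §4.1. If (VH) holds for the quasi-split groups among them, then (CS) holds for $G$. Moreover, for every parabolic subgroup $P$,*
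$$r_P\,\Theta[\phi;s]=\int_{Q}\Theta[\phi_Q;s_Q]\,d\chi(Q).$$
*The integral is with respect to the Euler characteristic. It runs over the parabolic subgroups $Q\subset{}^LG$ of type $P$ that contain $s$ and the Weil–Deligne form of $\phi$. The subscript $Q$ denotes projection to the Levi quotient.*

Thus, for endoscopic correspondences, (CS) is equivalent to (VH). In particular, (CS) follows from compatibility with the Fargues–Scholze parameters, since these respect parabolic induction [FS].

Theorem A is conditional on the existence of the correspondence. The second theorem constructs one for the inner forms of symplectic and orthogonal groups that [AMS3] leaves out.

Let $D$ be the quaternion division algebra over $F$. Let $G_n$ be the isometry group of a nondegenerate hermitian or skew-hermitian $D$-space of dimension $n$. Its parameters give orthogonal representations of $W_F\times \mathrm{SL}_2(\mathbb C)$, of dimension $2n+1$ or $2n$ respectively, with a fixed determinant. We take these up to isomorphism and use the following notation.

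- $[a]$ is the $a$-dimensional irreducible representation of $\mathrm{SL}_2(\mathbb C)$.
- For $\tau\in\mathrm{Irr}(W_F)$, put $k(\tau)=1$ if $\dim\tau$ is even and $k(\tau)=2$ if it is odd.
- $\phi$ is *relevant* if its odd-dimensional irreducible constituents are self-dual and have multiplicity one.
- A discrete $\phi$ is *gapless* if $\tau\otimes[a]\subset\phi$ and $a>2k(\tau)$ imply $\tau\otimes[a-2k(\tau)]\subset\phi$.
- $e(\phi)$ is the number of distinct even-dimensional orthogonal irreducible constituents of $\phi$, and $o(\phi)$ is the same number for $\phi|_{W_F}$.

**Theorem B** (Propositions 5.4 and 5.5, Theorem 5.6).

1. *Endoscopic transfer defines a partition of the tempered dual of $G_n$ into packets $\Pi_\phi$, indexed by the relevant bounded $\phi$, with $|\Pi_\phi|=2^{e(\phi)}$. A member of $\Pi_\phi$ is square-integrable if and only if $\phi$ is discrete.*
2. *The packet $\Pi_\phi$ has $2^{o(\phi)}$ supercuspidal members if $\phi$ is gapless, and none otherwise.*
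3. *There is a bijection $\mathrm{Irr}(G_n)\to\Phi_e(G_n)$ that respects these packets and the Langlands classification, and satisfies (CS).*

Like the theorem of [Mou], Theorem B rests on Arthur's classification for quasi-split groups [A3]. The packets are canonical. In the skew-hermitian case they are indexed by $\mathrm O_{2n}(\mathbb C)$-classes, as in [A3]. The labelling inside a packet involves choices, and we do not prove endoscopic character identities for that labelling.

Several ideas come from earlier work. Computing Jacquet modules through endoscopy and enlarging Jordan blocks are methods of Mœglin [Mœ], developed by Xu [Xu] and Atobe [At]. Reading transfer as a fixed point formula goes back to [ABV]. The comparison of graded Hecke algebras, followed by a count of what remains, is the method of [Mou]. Lo and Ray [LR] prove a conditional geometric description of parabolic induction, which they relate to the Kazhdan–Lusztig hypothesis; we do not use that hypothesis. Earlier work on quaternionic groups includes reducibility for the Siegel Levi subgroup [MS], the correspondence for $\mathrm{Sp}_{1,1}$ [Ch], and discrete series of the similitude group [Ma].

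The new step in Theorem A is a rigidity argument. Endoscopy determines the Jacquet modules in a discrete packet up to one common error term. A sum of squares of multiplicities, which does not depend on any 2-cocycle, forces that term to vanish.

Section 2 collects known results. Section 3 studies a Jacquet functor on the Galois side. Section 4 proves Theorem A. Section 5 proves Theorem B and depends only on Section 2.

## 2. Preliminaries

### 2.1. Langlands parameters

Realize $G$ as a rigid inner twist of its quasi-split form [Ka], and fix a Whittaker datum. This gives an isogeny $\widehat G^+\to\widehat G$ and a character $\zeta$ of $\pi_0((Z(\widehat G)^{W_F})^+)$, where $+$ denotes preimage. Standard Levi subgroups inherit these data. For the quasi-split groups in Section 4 we take $\widehat G^+=\widehat G$ and $\zeta=1$.

For a parameter $\phi:W_F\times\mathrm{SL}_2(\mathbb C)\to{}^LG$, put $S_\phi=Z_{\widehat G}(\phi)$ and $A_\phi=\pi_0(S_\phi^+)$. The set $\Phi_e(G)$ consists of the classes of pairs $(\phi,\rho)$, where $\rho\in\mathrm{Irr}(A_\phi)$ lies over $\zeta$.

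Let $N$ and $h$ be the images under $d\phi$ of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\mathrm{diag}(1,-1)$. Put $\lambda=\lambda_\phi=\phi|_{W_F}|\cdot|^{h/2}$. We also write $\phi=(\lambda,N)$. The element $N$ lies in
$$V_\lambda=\{X\in\widehat{\mathfrak g}:\mathrm{Ad}\lambda(w)X=|w|X\text{ for all }w\}.$$
There is a unique polar decomposition $\phi|_{W_F}=\phi_0|\cdot|^\nu$, with $\phi_0$ bounded and $\nu$ real semisimple [SZ]. Let $Q_\phi\subset{}^LG$ be the parabolic subgroup defined by $\mathrm{ad}\,\nu\le0$. The next lemma is well known.

**Lemma 2.1.** *The orbit of $N$ under $Z_{\widehat G}(\lambda)^\circ\cap Q_\phi$ is dense in $V_\lambda\cap\mathrm{Lie}\,Q_\phi$.*

*Proof.* Let $\mathfrak j(a,i)$ be the $(a,i)$-eigenspace of $(\nu,h)$ in the Lie algebra of $Z_{\widehat G}(\phi_0)$. The tangent map of the orbit is the sum over $a\le0$ of the maps $\mathrm{ad}N:\mathfrak j(a,-2a)\to\mathfrak j(a,2-2a)$. These are onto by $\mathfrak{sl}_2$-theory. ∎

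If $\phi$ is bounded or discrete, then $Q_\phi={}^LG$. So the orbit of $N$ is open, and $\lambda$ determines $\phi$. We call $\phi$ *ordinary* if it is discrete and $N=0$. In that case $V_\lambda=0$.

For a Levi subgroup $L$, we identify $\mathfrak a_L^*$ with the real cocharacters of $Z(\widehat L)^{W_F,\circ}$. The twists by $\nu\in\mathfrak a_L^*$ are written $\sigma_\nu$ and $\phi_L|\cdot|^\nu$.

### 2.2. Cuspidal support of an enhanced parameter

Put $H=Z_{\widehat G}(\phi(W_F))^+$, so that $A_\phi=\pi_0(Z_H(N))$. The pair $(\phi,\rho)$ is *cuspidal* if $\phi$ is discrete and $\rho$ restricts on $\pi_0(Z_{H^\circ}(N))$ to a sum of representations that are cuspidal in the sense of [Lu1].

Suppose that $\phi$ is bounded. Let $P=LU$ be standard, and let $(\phi_L,\varepsilon)\in\Phi_e(L)$ be cuspidal with $\phi_L|_{W_F}=\phi|_{W_F}$. Put $H_L=H\cap\widehat L^+$ and $H_P=H\cap\widehat P^+$, and let $\mathfrak u$ be the nilradical of $\mathrm{Lie}\,H_P$. Then $\varepsilon$ defines a local system $\mathcal E$ on
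$$Y=\{gH_P\in H/H_P:\ \mathrm{Ad}(g^{-1})N\in\mathrm{Ad}(H_L)N_{\phi_L}+\mathfrak u\}.$$

A point of $Y$ fixed by $\exp(\mathbb Ch)$ has a representative $g$ with $\mathrm{Ad}(g^{-1})h=h'+2\nu$. Here $h'\in\mathrm{Lie}\,H_L$ is a neutral element for the projection of $\mathrm{Ad}(g^{-1})N$, and $\nu\in\mathfrak a_L^*$. The element $2\nu$ is Moussaoui's correction cocharacter. The fixed locus is thus a disjoint union of pieces $Y_\nu$. We use three facts.

**(S1)** The $A_\phi$-modules $H_c^*(Y,\mathcal E)$ and $\bigoplus_\nu H_c^*(Y_\nu,\mathcal E)$ are isomorphic, and both vanish in odd degrees. This follows from [Lu2, 8.6] and the localization theorem.

**(S2)** If $(\phi,\rho)$ is cuspidal and $L\ne G$, then $\rho$ does not occur in $H_c^*(Y,\mathcal E)$. This is [Lu2, 8.10] for $H^\circ$. The Levi subgroup $H_L^\circ$ is proper because $\phi$ is discrete.

**(S3)** After conjugation, every bounded $(\phi,\rho)$ has $\mathrm{Sc}(\phi,\rho)=(L,\phi_L|\cdot|^\nu,\varepsilon)$ for data as above such that $\rho$ occurs in $H_c^*(Y_\nu,\mathcal E)$. One has $L=G$ exactly when $(\phi,\rho)$ is cuspidal.

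Statement (S3) is the construction of $\mathrm{Sc}$ in [Mou] and [AMS1, §§5, 7]; see [DS] for rigid twists. Indeed, the generalized Springer correspondence supplies $(H_L,N_{\phi_L},\varepsilon)$ such that $\rho$ occurs in the cohomology of the part of $Y$ lying over $Z_H(N)H^\circ$. Any fixed point in that part gives the correction cocharacter, and (S1) holds for that part as well.

For unbounded parameters, $\mathrm{Sc}$ factors through the Langlands classification [AMS1]. It always preserves infinitesimal parameters.

### 2.3. Transfer and Jacquet modules

Let $\mathcal R(G)$ be the complexified Grothendieck group of representations of finite length.

An endoscopic datum $\mathfrak e$ consists of a semisimple $s\in\widehat G^+$, a group $\mathcal G'\subset{}^LG$ that extends $W_F$ by $Z_{\widehat G}(s)^\circ$, and a $z$-pair $\xi:\mathcal G'\to{}^LG'$. It need not be elliptic. Let $\mathrm{Tr}_{\mathfrak e}$ be the transfer of stable virtual characters from $G'$ to $G$, normalized as in [Ka] and multiplied by the Kottwitz sign.

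A parameter $\phi$ and a semisimple $s\in S_\phi^+$ give a datum with $\mathcal G'=Z_{\widehat G}(s)^\circ\lambda(W_F)$. They also give the parameter $\phi'=\xi\circ\phi$ of $G'$.

For standard $P=MU$, let $\mathcal P\cong\widehat G/\widehat P$ be the variety of conjugates of ${}^LP$. The fixed locus $\mathcal P^s$ is a finite union of $Z_{\widehat G}(s)^\circ$-orbits. Let $\mathcal O_j$ be those that are stable under $\mathcal G'$.

The map $Q\mapsto Q\cap\mathcal G'$ identifies $\mathcal O_j$ with the corresponding variety for a standard parabolic subgroup $P_j'=M_j'U_j'$ of $G'$. Projecting $s$ and $Q\cap\mathcal G'$ to the Levi quotient of $Q$ gives a datum $\mathfrak e_j$ for $M$, with group $M_j'$.

**Theorem 2.2** (Hiraga [Hi]; see also [Xu, Appendix C]). *Jacquet functors preserve stability, and*
$$r_P\circ\mathrm{Tr}_{\mathfrak e}=\sum_j\mathrm{Tr}_{\mathfrak e_j}\circ r_{P_j'}.$$

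The formula comes from Casselman's character formula, by sorting the stable classes of $G'$ that match an element of $M$ according to $j$. No constants appear in our normalization. Whittaker-normalized factors descend to Levi subgroups, and the additional factor of [Ka] is computed in the centralizer torus, so it is the same for $M$ and $G$.

### 2.4. Graded Hecke algebras

Consider a reduced root system $\Sigma\subset\mathfrak a_L^*$ with a positive system and Weyl group $W^\circ$. Let $(h_\alpha)$ be an invariant family of positive multiples of the coroots. The algebra $\mathbb H^\circ$ is generated by $\mathbb C[W^\circ]$ and the polynomials $f$ on $\mathfrak a_{L,\mathbb C}^*$, subject to
$$fs_\alpha-s_\alpha\,{}^{s_\alpha}\!f=(f-{}^{s_\alpha}\!f)/h_\alpha\qquad(\alpha\text{ simple}).$$
We also use crossed products $\mathbb H=\mathbb H^\circ\rtimes\mathbb C[R,\natural]$. Here $R$ is a finite group preserving the data and $\natural$ is a 2-cocycle.

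Modules are finite-dimensional with real weights, and $X[\nu]$ denotes a generalized weight space. A module is *discrete* (resp. *tempered*) if all its weights are positive (resp. nonnegative) on the nonzero elements of the closed dominant chamber of $\Sigma$ in $\mathfrak a_L^G$.

Let $\sigma$ be a unitary supercuspidal representation of $L$. For a reduced root $\alpha$ of the split centre of $L$, let $L_\alpha\supset L$ be the associated Levi subgroup. Let $\Sigma_\sigma$ be the set of $\alpha$ for which Harish-Chandra's function $\mu_\alpha$ vanishes at $\sigma$. The following results of Harish-Chandra and Silberger can be found in [Si] and [He, §1].

- $\alpha\in\Sigma_\sigma$ if and only if a nontrivial element of $W(L_\alpha,L)$ fixes $\sigma$ and $i_L^{L_\alpha}\sigma$ is irreducible.
- In that case there is a unique positive multiple $h_\alpha$ of $\alpha^\vee$ such that $i_L^{L_\alpha}\sigma_\nu$ is reducible exactly when $h_\alpha(\nu)=\pm1$. At those points it has an essentially square-integrable constituent.
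- If $\alpha\notin\Sigma_\sigma$, the standard intertwining operator for $L_\alpha$ is holomorphic and invertible at every $\sigma_\nu$.

Fix $P=LU$. The stabilizer of $\sigma$ in $W(G,L)$ is $W^\circ\rtimes R_\sigma$, where $R_\sigma$ preserves the positive roots of $\Sigma_\sigma$.

**Theorem 2.3** (Solleveld [So1, Theorems B and C]). *Consider the finite length representations whose constituents have cuspidal supports of the form $(L,\sigma_\nu)$. Their category is equivalent to the module category of an algebra $\mathbb H_\sigma=\mathbb H^\circ_\sigma\rtimes\mathbb C[R_\sigma,\natural]$ built from $(\Sigma_\sigma,h_\alpha)$. If $\pi$ corresponds to $X$, then $\dim X[\nu]=[r_P\pi:\sigma_\nu]$. An irreducible $\pi$ is essentially square-integrable (resp. essentially tempered) if and only if $X$ is discrete (resp. tempered).*

The weight formula follows by adjunction from the compatibility of the equivalence with induction from the opposite parabolic subgroup.

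In [So1] the last assertion is stated for a particular $P$. To see it for every $P$, apply Casselman's criterion to $r_{P'}\pi$ for all $P'$ with Levi factor $L$. Using $W^\circ$, it suffices to take those $P'$ whose chamber lies in the dominant chamber of $\Sigma_\sigma$. Such a $P'$ is separated from $P$ only by roots outside $\Sigma_\sigma$. The intertwining operators are therefore invertible near $\sigma_\nu$, and $[r_{P'}\pi:\sigma_\nu]=[r_P\pi:\sigma_\nu]$. The closures of these chambers cover the closed dominant chamber, which gives the assertion.

The next lemma lets us ignore $\natural$.

**Lemma 2.4.** *Let $X$ and $X^\circ$ run over the irreducible discrete modules of $\mathbb H$ and $\mathbb H^\circ$. Then*
$$\sum_X(\dim X[\nu])^2=\sum_{r\in R}\sum_{X^\circ}\dim X^\circ[\nu]\,\dim X^\circ[r\nu].$$

*Proof.* Fix an $R$-orbit $\Omega$ of modules $X^\circ$, with stabilizer $R_1$. Put $m=\sum_{X^\circ\in\Omega}\dim X^\circ[\nu]$. By Clifford theory, the $X$ above $\Omega$ are indexed by the simple modules $\eta$ of a twisted group algebra of $R_1$, and $\dim X[\nu]=m\dim\eta$. Since $\sum(\dim\eta)^2=|R_1|$, the orbit contributes $|R_1|m^2$ to each side. ∎

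Now let $J^\circ$ be a connected complex reductive group with maximal torus $T=Z(\widehat L)^{W_F,\circ}$ and Borel subgroup $B$. Taking for $h_\alpha$ the roots of $J^\circ$ gives an algebra $\mathbb H(J^\circ)$.

Let $\nu\in\mathfrak a_L^*$ and $N\in\mathrm{Lie}\,J^\circ$ satisfy $[\nu,N]=N$. Let $\mathcal B(\mu)$ be the variety of Borel subalgebras that contain $\nu$ and $N$ and in whose Cartan quotient $\nu$ has image $\mu$. It is projective and has no odd cohomology [DLP]. Put $A^\circ=\pi_0(Z_{J^\circ}(\nu,N))$.

**Theorem 2.5** (Kazhdan–Lusztig [KL]; Lusztig [Lu2, §8], [Lu3, 1.21–1.22]). *The space $\bigoplus_\mu H^*(\mathcal B(\mu))$ carries commuting actions of $\mathbb H(J^\circ)$ and $A^\circ$, and this is its weight decomposition. Suppose that $(\nu,N)$ lies in no proper Levi subalgebra. Then its nonzero $A^\circ$-multiplicity spaces are irreducible and pairwise inequivalent. They are all the irreducible modules with central character $W^\circ\nu$ that are discrete modulo the centre of $J^\circ$.*

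## 3. The dual Jacquet functor

### 3.1. Definition

Let $\mathcal K(G)$ be the complex vector space with basis $[\phi,\rho]$, for $(\phi,\rho)\in\Phi_e(G)$. Put $[\phi;s]=\sum_\rho\mathrm{tr}\rho(s)[\phi,\rho]$. These elements span $\mathcal K(G)$.

Let $P=MU$ be standard, and let $\mathcal P^\phi$ be the variety of $Q\in\mathcal P$ with $\lambda(W_F)\subset Q$ and $N\in\mathrm{Lie}\,Q$. Each such $Q$ gives a class of parameters $\phi_Q$ of $M$. The subvarieties
$$\mathcal P(\phi,\phi_M)=\{Q\in\mathcal P^\phi:\phi_Q\sim\phi_M\}$$
form a finite partition of $\mathcal P^\phi$.

Consider the $g\in\widehat G^+$ such that $g^{-1}(\lambda,N)g$ lies in ${}^LP$ and projects exactly to $\phi_M$. They form a principal bundle over $\mathcal P(\phi,\phi_M)$, whose structure group has component group $A_{\phi_M}$. An enhancement $\rho_M$ therefore defines an $S_\phi^+$-equivariant local system $\mathcal L_{\rho_M}$. Put
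$$m_P(\phi,\rho;\phi_M,\rho_M)=\sum_i(-1)^i\dim\mathrm{Hom}_{A_\phi}\big(\rho,H_c^i(\mathcal P(\phi,\phi_M),\mathcal L_{\rho_M})\big),$$
$$\hat r_P[\phi,\rho]=\sum m_P(\phi,\rho;\phi_M,\rho_M)\,[\phi_M,\rho_M].$$
This map is the transpose of Lusztig's induction for graded Lie algebras [Lu4].

**Proposition 3.1.** *For semisimple $s\in S_\phi^+$,*
$$\hat r_P[\phi;s]=\int_{\mathcal P^\phi\cap\mathcal P^s}[\phi_Q;s_Q]\,d\chi(Q).$$
*For $P'\subset P$ we have $\hat r_{P'}=\hat r_{P'\cap M}\circ\hat r_P$.*

*Proof.* The coefficient of $[\phi_M,\rho_M]$ on the left is the alternating trace of $s$ on $H^*_c(\mathcal P(\phi,\phi_M),\mathcal L_{\rho_M})$. By the Lefschetz formula, this is the Euler integral over the fixed points of the trace on the stalks. That trace is $\mathrm{tr}\rho_M(s_Q)$. Transitivity is Fubini's theorem for the map $\widehat G/\widehat P'\to\widehat G/\widehat P$. ∎

### 3.2. Cuspidal coefficients

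**Proposition 3.2.** *Let $(\phi,\rho)$ be bounded.*

1. *If it is cuspidal, then $\hat r_P[\phi,\rho]$ involves no cuspidal parameter of $M$, for any proper $P=MU$.*
2. *For some standard $P$, a representative of $\mathrm{Sc}(\phi,\rho)$ has positive coefficient in $\hat r_P[\phi,\rho]$.*

*Proof.* Write a cuspidal parameter of $L$ as $(\phi_L|\cdot|^\nu,\varepsilon)$, with $\phi_L$ bounded. The torus $\exp(\mathbb Ch)$ centralizes $\lambda$ and $S_\phi^+$, and it rescales $N$. So it acts on $\mathcal P(\phi,\phi_L|\cdot|^\nu)$, and the integrals of Proposition 3.1 may be computed on its fixed locus.

A fixed point $Q=g\,{}^LPg^{-1}$ contains $\phi(W_F)$ and $\exp(\mathbb Ch)$. We may assume that $g\,{}^LLg^{-1}$ contains both. Choose a neutral element $h'$ for $N_Q$ that commutes with their conjugates by $g^{-1}$, and put $c=\mathrm{Ad}(g^{-1})h-h'$. Then $c$ centralizes $\phi_Q$, and
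$$\phi_Q|_{W_F}=(g^{-1}\phi|_{W_F}\,g)\,|\cdot|^{c/2}.$$
Since $\phi_Q$ is discrete, $c\in\mathfrak a_L^*$. Uniqueness of the polar decomposition gives $c=2\nu$. It also lets us modify $g$ by $\widehat L$ so that $g^{-1}\phi|_{W_F}g=\phi_L|_{W_F}$.

If there is no fixed point, the coefficient is zero. Otherwise we may assume $\phi|_{W_F}=\phi_L|_{W_F}$, and the computation above identifies the fixed locus and its local system with $(Y_\nu,\mathcal E)$. By (S1), the coefficient is the multiplicity of $\rho$ in $H_c^*(Y_\nu,\mathcal E)$. Now apply (S2) and (S3). ∎

### 3.3. Ordinary coefficients

In this subsection $G$ is quasi-split. Let $P=LU$ be standard and let $\phi_L$ be a bounded ordinary parameter of $L$. Put
$$J=Z_{\widehat G}(\phi_L),\qquad T=Z(\widehat L)^{W_F,\circ},\qquad J_L=Z_J(T),\qquad B=J^\circ\cap\widehat P.$$
Since $\phi_L$ is discrete, $J_L^\circ=T$. Hence $(T,B)$ is a Borel pair of $J^\circ$. The stabilizer of the class of $\phi_L$ in $W(G,L)$ is
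$$N_J(T)/J_L=W(J^\circ)\rtimes R,\qquad R=N_J(T,B)/J_L\cong J/J_LJ^\circ.$$
An automorphism of $J^\circ$ that fixes $T$ pointwise is conjugation by an element of $T$. Hence $J_L=CT$, where $C=Z_J(J^\circ)$.

Let $\phi=(\lambda,N)$ with $\lambda=\phi_L|\cdot|^\nu$. Then $Z:=Z_{\widehat G}(\lambda)$ equals $Z_J(\nu)$. Moreover $N\in\mathrm{Lie}\,J$ and $[\nu,N]=N$.

**Lemma 3.3.** *We have*
$$\mathcal P(\phi,\phi_L|\cdot|^\nu)=\{z\,{}^LPz^{-1}:z\in Z,\ N\in\mathrm{Ad}(z)\widehat{\mathfrak p}\}\ \cong\ \bigsqcup_{r\in R}\mathcal B(r\nu).$$

*Proof.* If $Q$ contains $\lambda(W_F)$, then so does a Levi factor of $Q$. Hence $\lambda_Q\sim\phi_L|\cdot|^\nu$ exactly when $Q$ is $Z$-conjugate to ${}^LP$. The condition $N_Q=0$ is then automatic, by the remark after Lemma 2.1.

We have $Z\cap\widehat P=J_L(Z^\circ\cap B)$. The map $Z\to R$ has kernel $J_LZ^\circ$ and image $R_0=\{r:r\nu\in W(J^\circ)\nu\}$. The map $z\mapsto zBz^{-1}$ identifies the part lying over $r\in R_0$ with $\mathcal B(r\nu)$. For $r\notin R_0$, the variety $\mathcal B(r\nu)$ is empty. ∎

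The next proposition adapts a triangularity argument of [Lu4].

**Proposition 3.4.** *Let $x\ne0$ be a linear combination of elements $[\phi;1]\in\mathcal K(G)$. Then there are a standard $P=LU$ and an ordinary parameter $\psi$ of $L$ such that $[\psi,1]$ has nonzero coefficient in $\hat r_Px$.*

*Proof.* Among the parameters that occur in $x$ with a given $\lambda$, choose $\phi=(\lambda,N)$ such that the orbit $Z_{\widehat G}(\lambda)N$ has minimal dimension. Let $Q\subset Q_\phi$ be minimal among the parabolic subgroups containing $(\lambda,N)$.

Then $\psi=\phi_Q$ lies in no proper parabolic subgroup of the Levi quotient. A nonzero $N_Q$ would place it in the Jacobson–Morozov parabolic subgroup. So $\psi$ is ordinary. Conjugate so that $Q={}^LP$ and $\lambda=\psi$.

The coefficient of $[\psi,1]$ in $\hat r_P[\phi';1]$ is $\chi(\mathcal P(\phi',\psi))$. By Lemma 3.3, this variety is empty unless $\phi'\sim(\lambda,N')$ with $N'\in V_\lambda\cap\mathrm{Lie}\,Q$. By Lemma 2.1, such an $N'$ lies in the closure of the orbit of $N$. By minimality, $\phi$ is the only parameter in $x$ that contributes. Its variety is nonempty, projective and without odd cohomology, so its Euler characteristic is positive. ∎

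**Proposition 3.5.** *In the setting of Lemma 3.3, suppose that $\phi$ is discrete. Put $x_\rho=m_P(\phi,\rho;\phi_L|\cdot|^\nu,1)$. Then $x_\rho\ge0$, and*
$$\sum_\rho x_\rho^2=\sum_{r\in R}\sum_{X^\circ}\dim X^\circ[\nu]\,\dim X^\circ[r\nu],$$
*where $X^\circ$ runs over the irreducible discrete $\mathbb H(J^\circ)$-modules.*

*Proof.* By Lemma 3.3, $x_\rho$ is the multiplicity of $\rho$ in $E=\bigoplus_rH^*(\mathcal B(r\nu))$. So $\sum x_\rho^2=\dim\mathrm{End}_{A_\phi}(E)$.

The $Z^\circ$-orbit of $N$ is the unique open one, so $Z=Z_Z(N)Z^\circ$. Hence $A_\phi$ permutes the summands indexed by $R_0$ transitively. The stabilizer of the summand $r=1$ is generated by the images of $A^\circ$ and $C$. The group $C$ acts trivially, because it is normal in $J$ and lies in $J_L$. Frobenius reciprocity gives
$$\dim\mathrm{End}_{A_\phi}(E)=\sum_{r\in R}\dim\mathrm{Hom}_{A^\circ}\big(H^*(\mathcal B(\nu)),H^*(\mathcal B(r\nu))\big).$$
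As $\phi$ is discrete, $Z(J^\circ)^\circ=Z(\widehat G)^{W_F,\circ}$, and $(\nu,N)$ lies in no proper Levi subalgebra of $\mathrm{Lie}\,J$. Theorem 2.5 finishes the proof. ∎

## 4. Comparison of the cuspidal supports

### 4.1. Hypotheses and statement

Let $\mathcal C$ be a class of quasi-split groups that is closed under taking Levi subgroups. Assume that every endoscopic datum of a member of $\mathcal C$ has a $z$-pair whose group lies in $\mathcal C$. Let $G$ be a rigid inner twist of a member of $\mathcal C$.

For each member of $\mathcal C$ and each Levi subgroup of $G$, including $G$ itself, suppose given a bijection $(\phi,\rho)\mapsto\pi(\phi,\rho)$ from $\Phi_e$ to $\mathrm{Irr}$. Define an isomorphism $\Theta:\mathcal K\to\mathcal R$ by $[\phi,\rho]\mapsto I(\phi,\rho)$. We assume the following usual properties.

**(H1)** The bijections respect unramified twists and the Langlands classification. Tempered representations correspond to bounded parameters, and essentially square-integrable ones to discrete parameters.

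**(H2)** They are equivariant for conjugation of Levi subgroups. For bounded $\phi$, the representation $i_L^M\pi(\phi,\rho_L)$ is the sum of the $\pi(\phi,\rho)$ with multiplicities $[\rho|_{A_\phi^L}:\rho_L]$.

**(H3)** For groups in $\mathcal C$, the $\Theta[\phi;1]$ form a basis of the stable virtual characters.

**(H4)** If $(\mathfrak e,\phi')$ is attached to $(\phi,s)$ and $G'\in\mathcal C$, then $\Theta[\phi;s]=\mathrm{Tr}_{\mathfrak e}\Theta[\phi';1]$.

For unbounded $\phi$, (H4) follows from the bounded case, because transfer commutes with twisting and induction.

**Theorem 4.1.** *Assume (H1)–(H4), and assume (VH) for the groups in $\mathcal C$. Then $r_P\Theta=\Theta\hat r_P$ for every standard parabolic subgroup $P$ of $G$, and (CS) holds for $G$.*

We keep these hypotheses for the rest of the section, and put $\Delta_P=r_P\Theta-\Theta\hat r_P$.

### 4.2. Reduction to stable characters

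**Proposition 4.2.** *Let $(\mathfrak e,\phi')$ be attached to $(\phi,s)$. If all the maps $\Delta_{P'}$ vanish for $G'$, then $\Delta_P[\phi;s]=0$.*

*Proof.* An orbit in $\mathcal P^s$ that meets $\mathcal P^\phi$ is stable under $\mathcal G'$. So $\mathcal P^\phi\cap\mathcal P^s$ is the disjoint union of the varieties $\mathcal O_j\cap\mathcal P^\phi$.

Each of these is the variety attached in §3.1 to $\phi'$ and $P_j'$. For $Q$ in it, the pair attached to $(\phi_Q,s_Q)$ is $(\mathfrak e_j,\phi'_Q)$. By (H4), Theorem 2.2 and Proposition 3.1,
$$r_P\Theta[\phi;s]=\sum_j\int_{\mathcal O_j\cap\mathcal P^\phi}\mathrm{Tr}_{\mathfrak e_j}\Theta[\phi'_Q;1]\,d\chi=\int_{\mathcal P^\phi\cap\mathcal P^s}\Theta[\phi_Q;s_Q]\,d\chi=\Theta\hat r_P[\phi;s].\qquad∎$$

### 4.3. Hecke algebras of ordinary parameters

Let $G\in\mathcal C$, and keep the notation of §3.3. The representation $\sigma=\pi(\phi_L,1)$ is unitary by (H1). It is supercuspidal by (VH), since $\phi_L$ factors through no proper Levi subgroup of ${}^LL$.

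**Proposition 4.3.** *We have $\mathbb H_\sigma^\circ=\mathbb H(J^\circ)$ and $R_\sigma=R$.*

*Proof.* Fix $\alpha$ and put $J_\alpha=J\cap\widehat L_\alpha$. Suppose that $J_\alpha^\circ\ne T$. Its reflection fixes $\phi_L$, so it fixes $\sigma$ by (H2). Since $W(L_\alpha,L)$ has order at most two, $J_\alpha=J_\alpha^\circ J_L$. The map of component groups is therefore onto, and (H2) shows that $i_L^{L_\alpha}\sigma$ is irreducible. Hence $\alpha\in\Sigma_\sigma$.

Conversely, let $\alpha\in\Sigma_\sigma$ and choose $\nu$ with $h_\alpha(\nu)=1$. Then $i_L^{L_\alpha}\sigma_\nu$ has an essentially square-integrable constituent. By (VH) and (H1), its parameter is discrete and of the form $(\phi_L|\cdot|^\nu,N')$.

Discreteness forces $N'\ne0$. Also $N'\in\mathrm{Lie}\,J_\alpha$ and $[\nu,N']=N'$. So $J_\alpha^\circ$ has a root $\beta$ with $\beta(\nu)=1$. Both $\beta$ and $h_\alpha$ vanish on $\mathfrak a_{L_\alpha}^*$, so $\beta=h_\alpha$.

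Thus the $h_\alpha$ are exactly the roots of $J^\circ$, with the same positive system. By (H2), $\sigma$ and $\phi_L$ have the same stabilizer in $W(G,L)$. Hence $R_\sigma=R$. ∎

**Corollary 4.4.** *Let $\phi$ be discrete. Put $x_\rho=m_P(\phi,\rho;\phi_L|\cdot|^\nu,1)$ and $y_\rho=[r_P\pi(\phi,\rho):\sigma_\nu]$. These numbers are nonnegative, and $\sum_\rho x_\rho^2=\sum_\rho y_\rho^2$.*

*Proof.* If $\lambda_\phi\not\sim\phi_L|\cdot|^\nu$, all of them vanish. Otherwise, (VH) and Lemma 2.1 show that every essentially square-integrable representation with cuspidal support $(L,\sigma_\nu)$ has parameter $\phi$. By Theorem 2.3, $\sum y_\rho^2$ is then the left side of Lemma 2.4. By Propositions 4.3 and 3.5, the right side is $\sum x_\rho^2$. ∎

### 4.4. Proof of Theorem 4.1

A standard module has no supercuspidal constituent unless it is itself supercuspidal. So a supercuspidal representation has the same coefficient in the basis of standard modules as in the basis of irreducibles. We use this twice below.

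*The Jacquet formula for $G\in\mathcal C$.* We argue by induction on the number of roots. By Proposition 4.2, $\Delta_P[\phi;s]=0$ whenever $s$ is not central. If $\phi$ is not discrete, every component of $S_\phi$ contains a noncentral semisimple element. Hence $\Delta_P[\phi,\rho]=0$ for all $\rho$.

Let $\phi$ be discrete and put $\mathcal S=S_\phi/Z(\widehat G)^{W_F}$. Fourier inversion on $\mathcal S$ gives
$$\Delta_P[\phi,\rho]=\frac{\dim\rho}{|\mathcal S|}\,\Delta_P[\phi;1].\tag{4.1}$$

Suppose that $\Delta_P[\phi;1]\ne0$ for some proper $P=MU$. This virtual character is stable. By (H3) it equals $\Theta x$, where $x$ is a combination of elements $[\phi_M;1]$. For $P'\subset P$, transitivity and the induction hypothesis for $M$ give
$$\Delta_{P'}[\phi;1]=r_{P'\cap M}\Theta x=\Theta\,\hat r_{P'\cap M}\,x.$$

By Proposition 3.4 for $M$, we can choose $P'$ so that some $\sigma_\nu$ as in §4.3 has a coefficient $c\ne0$ in $\Delta_{P'}[\phi;1]$. Formula (4.1) for $P'$ now reads
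$$y_\rho=x_\rho+c\,\frac{\dim\rho}{|\mathcal S|}\qquad\text{for all }\rho.$$
So either $y_\rho>x_\rho\ge0$ for all $\rho$, or $x_\rho>y_\rho\ge0$ for all $\rho$. Both contradict Corollary 4.4.

*The Jacquet formula for an inner twist.* All its endoscopic groups have now been treated. So Proposition 4.2 applies to every $s$, central or not.

*The conjecture (CS).* By induction, assume (CS) for the proper Levi subgroups of $G$. By (H1) and §2.2, it suffices to treat bounded $\phi$. Then $I(\phi,\rho)=\pi(\phi,\rho)$. For proper $P$, the multiplicities of supercuspidal representations in $r_P\pi(\phi,\rho)$ are the coefficients of cuspidal parameters in $\hat r_P[\phi,\rho]$.

If $(\phi,\rho)$ is cuspidal, they all vanish by Proposition 3.2(1). So $\pi(\phi,\rho)$ is supercuspidal.

Otherwise $\mathrm{Sc}(\phi,\rho)$ lives on a proper Levi subgroup. By Proposition 3.2(2), the corresponding supercuspidal representation occurs in a Jacquet module of $\pi(\phi,\rho)$. It is therefore the cuspidal support of $\pi(\phi,\rho)$. ∎

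## 5. Langlands parametrization for quaternionic groups

We no longer assume the hypotheses of Section 4. Let $G_n$ run through a fixed Witt tower, and write $\mathcal R_n=\mathcal R(G_n)$. Here $\widehat G_n^+$ is a spin group. The character $\zeta$ is *genuine*, meaning nontrivial on the kernel $\{\pm1\}$ of the projection to $\widehat G_n$.

The Levi subgroups are the groups $\prod_i\mathrm{GL}_{m_i}(D)\times G_{n_0}$. Their Weyl groups permute the linear factors and replace their representations by contragredients [MS]. They act trivially on $G_{n_0}$.

By [DKV], the essentially square-integrable representations $\delta$ of $\mathrm{GL}_m(D)$ correspond to the irreducible $2m$-dimensional parameters $\psi_\delta$. Let $\lambda_\delta$ be the infinitesimal parameter of $\psi_\delta$. The representation $\delta$ is supercuspidal exactly when $\psi_\delta=\tau\otimes[k(\tau)]$.

Enhanced parameters of a Levi subgroup decompose in the same way. They are cuspidal exactly when the linear parts have this form and the part on $G_{n_0}$ is cuspidal [AMS1, §6]. The Weyl group fixes the enhancement on $G_{n_0}$, because spin groups of orthogonal subspaces commute.

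### 5.1. Enhanced parameters

**Lemma 5.1.** *Let $\phi$ be bounded. The number of elements of $\Phi_e(G_n)$ above the representation $\phi$ is $2^{e(\phi)}$ if $\phi$ is relevant, and zero otherwise. The number of cuspidal ones is $2^{o(\phi)}$ if $\phi$ is gapless, and zero otherwise.*

*Proof.* If $\phi$ is not relevant, then $S_\phi$ has a cocharacter with weights $0,\pm1$ in which the weight $1$ has odd multiplicity. This cocharacter does not lift to the spin group. So $-1\in(S_\phi^+)^\circ$, and there is no enhancement.

If $\phi$ is relevant, every cocharacter of $S_\phi$ lifts, so $-1\ne1$ in $A_\phi$. The group $A_\phi$ is generated by $-1$ and by the even products of Clifford volume elements, one element for each orthogonal constituent. Even-dimensional constituents give central elements. Distinct odd-dimensional ones give anticommuting elements.

Let $A_{\rm ev}$ be generated by $-1$ and the elements of the first kind. It has $2^{e(\phi)}$ genuine characters. If $\phi$ has an odd-dimensional constituent, each of these characters lies under exactly one irreducible representation over $\zeta$.

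If $\phi\ne0$ has no such constituent, there are two $\widehat G_n$-classes above $\phi$. The outer automorphism exchanges them, and it also exchanges the two genuine choices of $\zeta$. So the enhanced parameters are again indexed by the genuine characters of $A_{\rm ev}$. The case $\phi=0$ is trivial.

Now let $\phi$ be discrete. Then $H^\circ$ is isogenous to a product of symplectic and special orthogonal groups, one for each $\tau\subset\phi|_{W_F}$.

If $\dim\tau$ is even, the spin cover splits over this factor. Cuspidality then requires the partition $(2,4,6,\dots)$ or $(1,3,5,\dots)$, together with one specific character of the component group [Lu1]. This leaves one choice of signs for symplectic $\tau$ and two for orthogonal $\tau$.

If $\dim\tau$ is odd, the enhancement is genuine on this factor. The genuine cuspidal pairs of spin groups are all the genuine local systems on the classes $(1,5,9,\dots)$ and $(3,7,11,\dots)$; see [Lu1, §14] and [LS].

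Together, the conditions on the partitions say that $\phi$ is gapless, and the count follows. ∎

### 5.2. A basis of virtual characters

Let $\psi$ be a discrete orthogonal representation, that is, a multiplicity-free sum of orthogonal irreducibles. It defines a packet of a quasi-split even orthogonal group or, after twisting by $\det\psi$, of a symplectic group. We keep this twist implicit. Let $\theta$ denote the outer automorphism in the orthogonal case, and let $\Xi^+(\psi)$ be the sum of the members of the packet.

If all constituents of $\psi$ have even dimension, the packet splits into two stable halves that are exchanged by $\theta$. Let $\Xi^-(\psi)$ be their difference, which is defined up to sign. Put $\Xi^\pm(0)=1$. We use three known results.

**(E1)** The $\Xi^\pm(\psi)$ form a basis of the stable elliptic tempered characters [A3, Theorems 1.5.1, 2.2.1 and 8.4.1].

**(E2)** For these quasi-split groups, (VH) holds up to $\theta$. For $x>0$, let $\mathrm{Jac}_{\tau,x}$ denote the coefficient of $\tau|\cdot|^x$ in the Jacquet module. It kills the packet of $\psi$ unless $\tau\otimes[2x+1]\subset\psi$. Suppose that this block occurs, that $x\ge1$, and that $\tau\otimes[2x-1]\not\subset\psi$. Then $\mathrm{Jac}_{\tau,x}$ is a $\theta$-equivariant bijection onto the packet obtained by replacing the first block by the second. See [Mœ] and [Xu, §§7–8].

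**(E3)** Virtual characters, and stable virtual characters, decompose as direct sums over classes of Levi subgroups. The summands are induced from the Weyl coinvariants of the twists of elliptic tempered characters, stable ones in the stable case. Transfer commutes with induction, and kills characters induced from Levi subgroups that do not transfer. It identifies the elliptic tempered characters of $G$ with the sum, over elliptic data $\mathfrak e$, of the $\mathrm{Out}(\mathfrak e)$-coinvariants of the stable elliptic tempered characters of $G'$. See [A1], [A2] and [MW, Ch. XI].

The elliptic endoscopic groups of $G_n$ are products $\mathrm{Sp}\times\mathrm{SO}$ or $\mathrm{SO}\times\mathrm{SO}$, attached to the two eigenspaces of $s$. Suppose that both eigenspaces are nonzero. Then the datum has an automorphism given by an element of determinant $-1$ on each eigenspace.

This element conjugates $s$ to $-s$ in the spin group. Replacing $s$ by $-s$ multiplies the transfer factor by $\zeta(-1)=-1$. So only characters that are anti-invariant under this automorphism survive in (E3). Any further automorphism exchanges the two factors.

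It follows that the elliptic tempered characters of $G_n$ have the basis
$$E(\phi_1,\phi_2)=\mathrm{Tr}\big(\Xi^+(\phi_1)\otimes\Xi^-(\phi_2)\big).$$
Here $\phi_1$ and $\phi_2$ are discrete, possibly zero. All constituents of $\phi_2$ have even dimension, and $\phi_1\oplus\phi_2$ has the dimension and determinant required for $G_n$.

Hence $\mathcal R_n$ has the basis $\delta_1\times\dots\times\delta_r\rtimes E(\phi_1,\phi_2)$, where the $\delta_i$ are essentially square-integrable and taken up to order and duality. To such an element we attach the parameter
$$\bigoplus_i(\psi_{\delta_i}\oplus\psi_{\delta_i}^\vee)\oplus\phi_1\oplus\phi_2.$$
Let $\mathcal V_\phi$ be the span of the basis elements with parameter $\phi$, and put $\mathcal R_n(\lambda)=\bigoplus_{\lambda_\phi=\lambda}\mathcal V_\phi$.

The span $\mathcal T_n$ of the tempered irreducibles is the sum of the $\mathcal V_\phi$ with $\phi$ bounded. A bounded $\phi$ is determined by $\lambda_\phi$, so $\mathcal V_\phi=\mathcal T_n\cap\mathcal R_n(\lambda_\phi)$.

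An odd-dimensional constituent of $\phi$ must lie in $\phi_1$. An even-dimensional orthogonal constituent can be distributed between $\phi_1$ and $\phi_2$ in exactly two ways compatible with the parity of its multiplicity. So for bounded $\phi$,
$$\dim\mathcal V_\phi=2^{e(\phi)}\ \text{ if $\phi$ is relevant},\qquad \mathcal V_\phi=0\ \text{ otherwise}.\tag{5.1}$$

For supercuspidal $\delta$ of $\mathrm{GL}_m(D)$, let $\mathrm{Jac}_\delta:\mathcal R_n\to\mathcal R_{n-2m}$ be the coefficient of $\delta$ in the Jacquet module.

**Lemma 5.2.** *The map $\mathrm{Jac}_\delta$ sends $\mathcal R_n(\lambda)$ into $\mathcal R_{n-2m}(\lambda-\lambda_\delta-\lambda_\delta^\vee)$. The latter space is zero if the difference is not a representation.*

*Proof.* By (E1) and (E3), $\mathcal R_n(\lambda)$ is exactly the span of the transfers of stable virtual characters with total infinitesimal parameter $\lambda$. The same holds for $\mathrm{GL}_m(D)\times G_{n-2m}$. Now apply Theorem 2.2, and use (VH) for the endoscopic groups. ∎

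**Lemma 5.3.** *Let $k=k(\tau)$ and $b>2k$. Suppose that $\tau\otimes[b]$ occurs once in $\phi_1\oplus\phi_2$, and that no $\tau\otimes[c]$ with $b-2k<c<b$ occurs. Replace this block by $\tau\otimes[b-2k]$, and suppose that the resulting $\phi_1'$ and $\phi_2'$ are discrete. Let $\psi_\delta=\tau|\cdot|^{(b-k)/2}\otimes[k]$. Then $\mathrm{Jac}_\delta E(\phi_1,\phi_2)$ is a nonzero multiple of $E(\phi_1',\phi_2')$.*

*Proof.* In Theorem 2.2, the orbits $\mathcal O_j$ consist of isotropic subspaces that meet the two eigenspaces of $s$ in dimensions $p$ and $q$, with $p+q=2m$. If $p,q>0$, the linear part of the transfer is zero or properly induced, so it does not involve $\delta$.

By (E2) and the hypothesis, the factor that does not contain the block contributes nothing. For the factor $\phi_i$ that contains it, there is a single orbit, because $b>2k$. Put $x=(b-1)/2$.

If $k=1$, then (E2) gives $\mathrm{Jac}_{\tau,x}\Xi^+(\phi_i)=\Xi^+(\phi_i')$. The image of $\Xi^-(\phi_i)$ is nonzero, stable, anti-invariant and supported on the packet of $\phi_i'$. It is therefore a nonzero multiple of $\Xi^-(\phi_i')$.

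If $k=2$, then $i=1$. By (E2),
$$\mathrm{Jac}_{\tau,x-1}\mathrm{Jac}_{\tau,x}\Xi^+(\phi_1)=\Xi^+(\phi_1'),\qquad\mathrm{Jac}_{\tau,x-1}\Xi^+(\phi_1)=0.$$
So, of the two irreducible representations with support $\{\tau|\cdot|^x,\tau|\cdot|^{x-1}\}$, only the generalized Steinberg representation occurs. Its coefficient is $\Xi^+(\phi_1')$, and it transfers to $\pm\delta$. ∎

### 5.3. The $L$-packets

**Proposition 5.4.** *For bounded $\phi$, the space $\mathcal V_\phi$ is spanned by a set $\Pi_\phi$ of irreducible representations. The resulting parametrization satisfies (VH). A member of $\Pi_\phi$ is square-integrable if and only if $\phi$ is discrete.*

*Proof.* Call an infinitesimal parameter *tempered* if it comes from a bounded parameter.

*Step 1: enlarging the blocks.* Fix $E=E(\phi_1,\phi_2)$, and write $\phi=\phi_1\oplus\phi_2=\bigoplus_{i=1}^t\tau_i\otimes[a_i]$ with $a_1\le\dots\le a_t$. Choose $b_i\equiv a_i\pmod4$ with $a_t+4\le b_1<\dots<b_t$. Replacing each $a_i$ by $b_i$ gives a basis element $E'\in\mathcal T_{n'}$.

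Lower $b_1$ to $a_1$ in steps of $2k(\tau_1)$, then $b_2$ to $a_2$, and so on. Lemma 5.3 applies at each step. We obtain a composite $\mathfrak J$ of maps $\mathrm{Jac}_\delta$ with $\mathfrak JE'\in\mathbb C^\times E$.

Let $\omega$ be the sum of the $\lambda_\delta$ involved. It is the sum over $i$ of the $\tau_i|\cdot|^x$ with $x=\frac{a_i+1}2,\frac{a_i+3}2,\dots,\frac{b_i-1}2$.

*Step 2: if $\dim\lambda'=\dim\phi$ and $\Lambda=\lambda'+\omega+\omega^\vee$ is tempered, then $\lambda'=\lambda_\phi$.* Fix a $\tau$ that occurs $c>0$ times among the $\tau_i$. The corresponding $a_i$ have the same parity. Choose $y$ in their class of exponents modulo $\mathbb Z$, with $\frac{a_t-1}2<y\le\frac{b_1-1}2$.

Then $\tau|\cdot|^y$ occurs $c$ times in $\omega$. As $\Lambda$ is tempered, $\tau|\cdot|^x$ occurs at least $c$ times in $\Lambda$ for all $x\in y+\mathbb Z$ with $|x|\le y$. For such $x$, its multiplicities in $\omega+\omega^\vee$ and in $\lambda_\phi$ add up to exactly $c$. Hence $\lambda'\supset\lambda_\phi$, and equality follows from the dimensions.

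*Step 3: supercuspidal representations.* By Lemma 5.2 and Step 2, the space $\mathcal U=\mathfrak J(\mathcal T_{n'})$ lies in $\mathcal R_n(\lambda_\phi)$. It contains $E$.

For irreducible $\pi'$, all constituents of $\mathfrak J\pi'$ have the same cuspidal support. So $\mathcal U$ is graded by cuspidal support, and every supercuspidal constituent of $E$ lies in $\mathcal U$.

Every supercuspidal $\sigma$ is elliptic, so it occurs in some $E$. Hence $\sigma\in\mathcal R_n(\lambda_\sigma)$ for a unique $\lambda_\sigma$. If $\pi$ has cuspidal support $(\delta_1,\dots,\delta_r;\sigma)$, define
$$\lambda(\pi)=\lambda_\sigma+\sum_i(\lambda_{\delta_i}+\lambda_{\delta_i}^\vee).$$

*Step 4: all representations.* If $\pi$ is tempered, then $\lambda(\pi)$ is tempered. Indeed, a suitable composite of maps $\mathrm{Jac}_{\delta_i}$ sends $\pi$ to a nonzero multiple of $\sigma$. By Lemma 5.2, $\pi$ then has a nonzero component in $\mathcal R_n(\lambda(\pi))$, and all components of $\pi$ have tempered infinitesimal parameters.

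Now let $\pi$ be a constituent of $E$. It occurs in $\mathfrak J\pi'$ for some tempered irreducible $\pi'$, and $\lambda(\pi')=\lambda(\pi)+\omega+\omega^\vee$. By Step 2, $\lambda(\pi)=\lambda_\phi$.

It follows that every basis element of $\mathcal R_n(\lambda)$ is a combination of irreducibles with $\lambda(\pi)=\lambda$. Comparing the two direct sum decompositions of $\mathcal R_n$, we see that these irreducibles span $\mathcal R_n(\lambda)$. Intersecting with $\mathcal T_n$ proves the first two assertions.

*Step 5: square-integrability.* A tempered $\pi$ that is not square-integrable lies in some $\delta\rtimes\pi_0$, with $\delta$ square-integrable and $\pi_0$ tempered. Its parameter is then $\psi_\delta\oplus\psi_\delta^\vee\oplus\phi_{\pi_0}$, which is not discrete.

Conversely, suppose that $\phi$ is not discrete. Each basis element of $\mathcal V_\phi$ is properly induced, or is a transfer from a proper elliptic endoscopic group. In both cases its character sums to zero over the rational classes in any elliptic strongly regular stable class.

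A square-integrable character does not have this property. The constant term of its expansion at the identity is nonzero [Ro], and the other terms are homogeneous of nonzero degree. ∎

Together with (5.1), this proves Theorem B(1).

### 5.4. Reducibility points

Let $\sigma\in\Pi_{\phi_0}$ be supercuspidal. Let $\delta$ be a self-dual supercuspidal representation with parameter $\psi=\tau\otimes[k]$. Let $a$ be the largest size of a $\tau$-block in $\phi_0$. If there is no such block, put $a=0$ for symplectic $\tau$ and $a=-1$ for orthogonal $\tau$. Put $x_0=(a+k)/2$.

**Proposition 5.5.** *Suppose that $\phi_0$ is gapless.*

1. *If $x>0$ and $\lambda_{\phi_0}+\lambda_\delta|\cdot|^x+\lambda_\delta|\cdot|^{-x}$ comes from a discrete parameter, then $x=x_0$.*
2. *For real $x$, the representation $\delta|\cdot|^x\rtimes\sigma$ is reducible exactly when $x=\pm x_0$.*

Theorem 5.6 will show that $\phi_0$ is always gapless.

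*Proof.* (1) In a bounded parameter, the multiplicity of $\tau\otimes[2y+1]$ is the multiplicity of $\tau|\cdot|^y$ in $\lambda$ minus that of $\tau|\cdot|^{y+1}$. In a discrete parameter the $\tau$-blocks have a fixed parity, so $2x+k$ must be an integer of that parity.

If $2x>k$, the new parameter arises from $\phi_0$ by replacing a block of size $2x-k$ by one of size $2x+k$. Since it is multiplicity-free and $\phi_0$ is gapless, $2x-k=a$.

Otherwise $x=\frac12$, and we add $\tau\otimes[2]$ if $k=1$, or $\tau\otimes([1]\oplus[3])$ if $k=2$. This requires that $\phi_0$ have no $\tau$-block, and then $x_0=\frac12$.

(2) Let $\alpha$ be the root. If $\alpha\in\Sigma_{\delta\otimes\sigma}$, the positive reducibility point yields a square-integrable representation. By Proposition 5.4 and (1), that point is $x_0$. So if $x_0=0$, then $\alpha\notin\Sigma_{\delta\otimes\sigma}$, and reducibility occurs exactly at $0$.

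If $x_0>0$, then $\psi$ is symplectic or occurs in $\phi_0$. By (5.1), $|\Pi_{2\psi\oplus\phi_0}|=|\Pi_{\phi_0}|$.

The representations $\delta\rtimes\pi$, for $\pi\in\Pi_{\phi_0}$, have all their constituents in $\Pi_{2\psi\oplus\phi_0}$. They are induced from pairwise nonconjugate discrete series of a maximal Levi subgroup, so they are pairwise disjoint and multiplicity-free. By counting, each is irreducible. Hence $\alpha\in\Sigma_{\delta\otimes\sigma}$, and the reducibility points are $\pm x_0$. ∎

### 5.5. Parametrization of the admissible dual

We use the Galois counterpart of Theorem 2.3, from [AMS2, §§1 and 3]. Let $(\phi_L,\varepsilon)$ be a bounded cuspidal parameter of $L$, and put $J=Z_{\widehat G}(\phi_L(W_F))^+$. There is an algebra $\mathbb H^\circ\rtimes\mathbb C[R,\natural']$ with the following properties.

- Its roots are those of $Z(\widehat L)^{W_F,\circ}$ in $\mathrm{Lie}\,J$, up to positive scalars, and its parameters are nonzero.
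- $W^\circ\rtimes R$ is the stabilizer of $(\phi_L,\varepsilon)$ in $W(G,L)$.
- The cocycle $\natural'$ arises from choosing isomorphisms $r\varepsilon\cong\varepsilon$. It is trivial if they can be chosen multiplicatively [AMS1, §5].
- Its irreducible modules with central character $\nu$ correspond to the enhanced parameters with cuspidal support $(L,\phi_L|\cdot|^\nu,\varepsilon)$. Tempered modules correspond to bounded parameters, and discrete modules to discrete parameters.

**Theorem 5.6.** *Assertions (2) and (3) of Theorem B hold.*

*Proof.* We argue by induction on $n$. For $n_0<n$, we have a bijection between the supercuspidal representations and the cuspidal parameters of $G_{n_0}$, and it respects packets. This gives such a bijection for each proper Levi subgroup $L$ of $G_n$. That bijection commutes with unramified twists and with the Weyl group.

Let $\sigma_L=\delta_1^{\otimes\ell_1}\otimes\dots\otimes\delta_r^{\otimes\ell_r}\otimes\sigma$ be unitary supercuspidal, with the $\delta_i$ distinct up to duality. Let $(\phi_L,\varepsilon)$ be its parameter. We show that the two algebras attached to these data are isomorphic, by an isomorphism that is the identity on polynomials.

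*Roots and parameters.* On both sides the stabilizer is a product over $i$. The $i$-th factor is the hyperoctahedral group of rank $\ell_i$ if $\delta_i$ is self-dual, and the symmetric group otherwise.

The roots joining two copies of $\delta_i$ are present on both sides. Their parameters agree: on both sides, the rank one discrete series occurs when the two exponents differ by $k(\tau_i)$.

Consider next the root of a sign change on a self-dual $\delta_i$. By induction the parameter $\phi_0$ of $\sigma$ is gapless, so Proposition 5.5 applies. On the $p$-adic side the root is present exactly when $x_0>0$, and then $h_\alpha=1$ at $x_0$.

On the Galois side, let $m$ be the multiplicity of $\tau_i$ in $\phi_0|_{W_F}$. The relevant factor of the rank one centralizer is $\mathrm{Sp}_{m+2}$ or $\mathrm{SO}_{m+2k(\tau_i)}$. It has a root unless it is $\mathrm{SO}_2$, which is the case $x_0=0$. When it has a root, the rank one algebra has a discrete module at $h_\alpha=1$. That module gives a discrete parameter, so the point is $x_0$ by Proposition 5.5(1).

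Thus $\mathbb H^\circ$ and $R$ agree. The group $R$ is generated by commuting sign changes $r_i$, one for each self-dual $\delta_i$ with $x_0=0$.

*Cocycles.* In $G_n$, the $r_i$ have representatives in the isometry groups of mutually orthogonal hyperbolic subspaces. These representatives commute, and each acts on its own tensor factor of $\sigma_L$. So $\sigma_L$ extends to the group that they generate with $L$.

By [A1, §2], $\mathrm{End}_{G_n}(i_L^{G_n}\sigma_L)$ is then the untwisted group algebra of $R$, and is commutative. Under Theorem 2.3 it contains the opposite of $\mathbb C[R,\natural]$. A commutative twisted group algebra over $\mathbb C$ is untwisted, so $\natural$ is trivial.

On the Galois side, $x_0=0$ forces $\dim\tau_i$ to be even. So $r_i$ has a representative in the spin group of one summand $\tau_i\oplus\tau_i^\vee$. These representatives commute with each other and with the spin group of $\phi_0$, which carries $\varepsilon$. Hence $\natural'$ is trivial too.

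*Counting.* The algebras are therefore isomorphic. So, for each cuspidal support on a proper Levi subgroup, the number of tempered representations with that support equals the number of bounded enhanced parameters with the corresponding support. By Proposition 5.4, they all lie above the same bounded $\phi$. Choose bijections between them.

By (5.1) and Lemma 5.1, the packet $\Pi_\phi$ and the set of enhanced parameters above $\phi$ have the same size. What remains on the two sides consists of the supercuspidal members and the cuspidal parameters, so these are equal in number. With Lemma 5.1 this proves (2). Choose bijections between them as well.

We now have a bijection between tempered representations and bounded enhanced parameters that commutes with $\mathrm{Sc}$. Extend it by the Langlands classification on both sides [SZ]. Both cuspidal support maps factor through that classification, so the extension satisfies (CS). This proves (3). ∎
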